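# A short proof for fixed-speed competition on the scale-free configuration model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two colours spread at speeds $1$ and $1/\lambda<1$ on the configuration model with power-law exponent $\tau\in(2,3)$. Baroni, van der Hofstad and Komjáthy showed that the slower colour paints $\exp\{\Theta((\log n)^{2/(\lambda+1)})\}$ vertices, and gave the oscillating random constant in the exponent. We give a short, self-contained proof. Indexing the process by the number of revealed edges reduces it to two one-dimensional recursions, and the constant becomes a single minimum.

## 1. Introduction

### The model

Put $a=\tau-2\in(0,1)$ and $L=\log n$. Let $D\ge2$ be an integer random variable with
$$c_1x^{-1-a}\le \mathbb P(D>x)\le C_1x^{-1-a}\qquad(x\ge1).$$
Give $n$ vertices i.i.d. degrees $d_v$ distributed as $D$, adding a half-edge to vertex $n$ if the sum is odd. Pair the half-edges uniformly at random.

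Red and blue start from two distinct uniformly chosen sources. Red crosses an edge in time $1$, and blue in time $\lambda>1$. A vertex keeps and transmits the first colour that reaches it. Ties are settled one at a time by an *adapted rule*, which may use the degrees, the history so far and independent randomness. Let $R_\infty$ and $B_\infty$ be the final numbers of red and blue vertices. "Whp" means with probability tending to $1$.

Let $\mathbb P(D^*=d-1)=d\,\mathbb P(D=d)/\mathbb ED$. Let $Z^r,Z^b$ be independent branching processes with offspring law $D$ at the root and $D^*$ elsewhere. By a theorem of Davies [3], reproved in the appendix,
$$Y_r=\lim_k a^k\log Z^r_k,\qquad Y_b=\lim_k a^k\log Z^b_k$$
exist in $(0,\infty)$ almost surely. As in [2], let $Y_r^{(n)},Y_b^{(n)}$ be the terms of these two sequences with indices $\sigma$ and $\lfloor\sigma/\lambda\rfloor$, where $\sigma=\min\{k:Z^r_k\ge n^\rho\}$ and $\rho>0$ is small. They converge almost surely to $Y_r,Y_b$.

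We use any coupling of the graph with $Z^r,Z^b$ that has the following property.

**(C)** Whp the balls of radius $\sqrt{\log L}$ around the sources are disjoint trees with generation sizes $Z^r_k$ and $Z^b_k$.

The usual coupling, which is the one used in [2], has this property (see the appendix).

### Previous results

Put $\gamma=2/(\lambda+1)$ and $q=(1-a)/(1-a^\lambda)$. The main theorem of Baroni, van der Hofstad and Komjáthy [2, Theorem 1.2] states that $R_\infty/n\to1$ in probability and
$$\frac{\log B_\infty}{L^{\gamma}\,C_n(Y_r^{(n)},Y_b^{(n)})}\ \xrightarrow{d}\ \Big(\frac{Y_b^\lambda}{Y_r}\Big)^{1/(\lambda+1)}.\tag{1}$$
Here $C_n$ is an explicit non-convergent function, which depends on the tie rule and satisfies
$$\Big(\frac{qa}{(1+a)^2}\Big)^{1/(\lambda+1)}<C_n<\frac{2-a}{a^2(1-a^\lambda)}.\tag{2}$$

I know of no proof other than the one in that 48-page paper. It follows the colours through six phases using layers of high-degree vertices. It then distinguishes five cases at the collision, and ends with first and second moments of restricted path counts. Van der Hofstad and Komjáthy [4] extend that approach to equal speeds.

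### The result

Put $t_j^-=\lfloor\lambda j\rfloor$ and $t_j^+=\lceil\lambda j\rceil-1$. For $y,y'>0$ define
$$A=\max_{i\in\mathbb Z}a^{-i}(L-ya^{-i}),\qquad H_n^\pm(y,y')=\min_{i\in\mathbb Z}\Big\{y'a^{-i}+(1-a)A\sum_{j\ge i}a^{t_j^\pm}\Big\},$$
$$C_n^\pm(y,y')=H_n^\pm(y,y')\,L^{-\gamma}\,(y/y'^{\lambda})^{1/(\lambda+1)}.$$

**Theorem.** *Fix $\lambda>1$ and write $H^\pm=H_n^\pm(Y_r,Y_b)$.*

*(a) For every tie rule, $R_\infty/n\to1$ in probability. Moreover, for every $\varepsilon>0$, whp*
$$(1-\varepsilon)H^-\le\log B_\infty\le(1+\varepsilon)H^+.$$

*(b) If $\lambda$ is irrational, or red wins all ties, or ties are settled in proportion to the numbers of red and blue neighbours, then $\log B_\infty/H^-\to1$ in probability and (1) holds with $C_n=C_n^-$.*

*If blue wins each tie with conditional probability at least a constant $p>0$, then $\log B_\infty/H^+\to1$ in probability and (1) holds with $C_n=C_n^+$.*

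*(c) Both $C_n^-$ and $C_n^+$ satisfy (2). For fixed $y,y'$, neither converges as $n\to\infty$.*

For an arbitrary rule, (a) gives (1) and (2) with a random $C_n$ between $C_n^-$ and $C_n^+$. This freedom is needed, since a rule may toss one coin and give every tie to the winner.

The new contributions are the proof, the formula as a minimum, and the precise dependence on the tie rule. The idea is the following. Let $m$ be the number of edges revealed so far, and $b$ the number of free blue half-edges. Up to powers of $\log n$, a red move and a blue move act by
$$m\mapsto m\,\min(m^{1/a},n/m)^{1-a},\qquad b\mapsto b\,\min(b^{1/a},n/m)^{1-a}.$$
These two maps replace the climbing, peak-crossing, avalanche, collision and path-counting arguments of [2]. The proof uses no result from the literature beyond textbook probability.

The picture of a red avalanche cutting off a blue climber comes from [2]. Counting undiscovered vertices by degree during an exploration goes back to Molloy and Reed [6] and Janson and Luczak [5]. Ahlberg, Deijfen and Janson [1] index a competition process with finite-variance degrees by its revealed edges, and prove an analogue of Lemma 3(i) below.

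## 2. The formula

Fix a sign and drop it from the notation. In this section, implied constants are uniform for $y,y'$ in compact subsets of $(0,\infty)$.

Let $T$ be the integer for which $\theta=ya^{-T}/L$ lies in $\big(\frac a{1+a},\frac1{1+a}\big]$. The endpoints are symmetric about $1/2$, so $T$ attains the maximum defining $A$. Thus
$$A=\theta(1-\theta)L^2/y,\qquad \frac a{(1+a)^2}\le\theta(1-\theta)\le\frac14 .\tag{3}$$

Let $F(i)$ be the expression minimised in $H=H_n(y,y')$. Since
$$F(i+1)-F(i)=(1-a)(y'a^{-i-1}-Aa^{t_i}),\tag{4}$$
the minimum is attained at the least integer $k$ with $y'a^{-k-1}\ge Aa^{t_k}$. Define $g_j=y'a^{-j}$ for $j\le k$, and $g_{j+1}=g_j+(1-a)Aa^{t_j}$ for $j\ge k$. Then
$$g_{j+1}=g_j+(1-a)\min(g_j/a,\,Aa^{t_j})\ \text{ for all }j,\qquad g_j\uparrow H.\tag{5}$$

**Bounds.** Put $G=(y'^\lambda A)^{1/(\lambda+1)}$ and $u=y'a^{-i}/G$, so that $Aa^{\lambda i}=Gu^{-\lambda}$. Since $\lambda j-1\le t_j\le\lambda j$,
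$$u+qu^{-\lambda}\le F(i)/G\le u+qu^{-\lambda}/a.$$
The left side always exceeds $q^{1/(\lambda+1)}$. The right side is less than $(1+q)/a$ for the $i$ with $u\in[1,1/a)$. Together with (3), this proves (2). It also shows that $u\asymp1$ at $i=k$, so
$$y'a^{-k}\asymp Aa^{t_k}\asymp H\asymp L^\gamma.\tag{6}$$
Since $Aa^T\asymp L$ and $\gamma<1$, we have $t_k>T$ for large $n$.

**Non-convergence.** Regard $H$ as an increasing function of a real variable $L$. On $[L_0,2L_0]$ the integers $T$ and $k$ are monotone and take boundedly many values. Where both are constant, $H$ is affine. So $H$ is affine on a subinterval of length at least $cL_0$. If $C_n$ converged, then $H(sL_0)/L_0^\gamma$ would converge uniformly on $s\in[1,2]$ to a positive multiple of $s^\gamma$. This is impossible because $s^\gamma$ is strictly concave. Part (c) is proved.

**Continuity.** The function $A(y)$ is decreasing, and taking $i=T$ gives $A(sy)\ge(1-(s-1)/a)A(y)$ for $s\ge1$. Also, $H$ is increasing and homogeneous of degree one in $(y',A)$. Hence $H_n(Y_r^{(n)},Y_b^{(n)})/H_n(Y_r,Y_b)\to1$. So (1) follows whenever $\log B_\infty/H_n(Y_r,Y_b)\to1$ in probability.

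**Comparison with [2]** (not used below). In the notation of [2], $T_r=T-1$, $\alpha=1-\theta$ and $\log\tilde u_{t-T_r}\sim Aa^t$. Let $i=\lfloor(T_r+t_c)/\lambda\rfloor$. Before normalisation, the "half-edge" and "paths" terms of [2] add up to $F(i+2)$ in their Case B2, and to $F(i+1)$ in the other four cases. By (4) this is the minimum of $F$, so the constants agree for irrational $\lambda$. When blue can win ties, [2] still cuts off the rounds after the collision at $t_j^-$. Part (b) shows that this should read $t_j^+$.

## 3. The exploration

Write $\operatorname{vol}(S)=\sum_{v\in S}d_v$ for the *volume* of a vertex set, and let $\ell=\sum_v d_v$. The constants $c,C>0$ may change from line to line, and $n$ is large.

Whp $2n\le\ell\le Cn$, both sources have degree at most $L$, and
$$\sum_v d_v(d_v\wedge x)\le nL^2x^{1-a}\qquad(x\ge1),\tag{7}$$
$$\operatorname{vol}\{v:d_v\ge x\}\ge cnx^{-a}\qquad(1\le x\le n^{1/(1+a)}/L).\tag{8}$$
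By monotonicity it suffices to check these, with adjusted constants, at $O(L)$ powers of two. For (7), use $\mathbb E[D(D\wedge x)]\le Cx^{1-a}$ and Markov's inequality. For (8), apply Chebyshev's inequality to the number of degrees above $x$, a binomial variable with mean at least $c_1nx^{-1-a}\ge cL^{1+a}$. In Sections 3 and 4 we condition on degrees and sources with these properties.

We reveal the graph as the colours spread. A *step* takes a free (unpaired) half-edge of a coloured vertex and pairs it with a uniformly chosen other free half-edge. The owner of the chosen half-edge is *hit*. A vertex is *found* when it is first hit, and the sources are found from the start. Let $V(m)$ be the volume found after $m$ steps.

Steps are grouped into rounds.

- *Red round* $t=1,2,\dots$ takes place at time $t$. It pairs all free half-edges of the vertices that are red by time $t-1$.
- *Blue round* $j=1,2,\dots$ takes place at time $\lambda j$. It pairs all free half-edges of the vertices that are blue by time $\lambda(j-1)$.

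The vertices found at a given time are coloured after the rounds at that time. Since the rule is adapted, the unrevealed pairing always remains uniform.

Until Section 6 we work in one of two settings.

- **Setting $(-)$.** Red wins all ties. At a common time the red round goes first, and $t_j=t_j^-$.
- **Setting $(+)$.** The rule is any adapted rule. At a common time the blue round goes first, and $t_j=t_j^+$. For lower bounds on blue only, we assume that blue wins each tie with conditional probability at least $p$.

In both settings, every blue vertex other than the source is found in a blue round. Let $m_t$ be the total number of steps, of either colour, by the end of red round $t$. Then blue round $j$ starts immediately after step $m_{t_j}$.

Let $\beta(t)$ be the blue volume at time $t$. We have
$$\tfrac12\big(V(m_t)-\beta(t)\big)\le m_{t+1}\le V(m_t).\tag{9}$$
The left inequality holds because every half-edge that is red at time $t$ is paired by the end of red round $t+1$. The right one holds because all steps up to then start from distinct half-edges of vertices found by step $m_t$.

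## 4. Three lemmas

Step $i$ chooses among $\ell-2i+1$ half-edges. For $i\le n/2$ it therefore hits $v$ with conditional probability at most $d_v/n$.

In the other direction, put $z_m=1-2m/\ell$, and let $S$ be a nonempty vertex set, of volume $s\ge2$. Bernoulli's inequality gives $1-\frac s{\ell-2i+1}\le\big(1-\frac2{\ell-2i+2}\big)^{s/2}$. The product over $i\le m$ telescopes, so
$$\mathbb P(\text{step $m$ occurs and leaves all of $S$ unfound})\le z_m^{s/2}\le e^{-ms/\ell}.\tag{10}$$

The first lemma does not involve the colours. Let $N_d$ be the number of vertices of degree $d$.

**Lemma 1.** *Whp the following hold after every step $m$ that occurs.*

1. *Every unfound vertex has degree less than $nL^2/m$.*
2. *$L^{-C}\le V(m)/\min(m^{1/a},n^{1-a}m^a)\le L^C$.*
3. *For each $d$, at most $N_dz_m^{d/2}+n^{2/3}$ vertices of degree $d$ are unfound.*
4. *If $m\le n/L$, no vertex $v$ with $d_v\ge L$ has been hit more than $d_v/2$ times.*

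*Proof.* Apply (10) to the singletons and to the sets $\{v:d_v\ge x\}$, which are $O(n)$ sets in all. Whp each such set $S$ contains a found vertex as soon as $m\operatorname{vol}(S)\ge nL^2$. This proves part 1.

*Part 2, lower bound.* If $m\le n^{a/(1+a)}$, the preceding fact and (8) show that a vertex of degree at least $(m/L^3)^{1/a}$ has been found. If $m\ge L^3n^{a/(1+a)}$, part 1 and (8) give $V(m)\ge cn(m/(nL^2))^a$. Monotonicity of $V$ covers the remaining $m$.

*Part 2, upper bound.* Let $V'$ be the volume of non-source vertices found by step $m\le n/2$. Such a vertex $v$ is found with probability at most $1\wedge(md_v/n)$. So (7) gives
$$\mathbb EV'\le L^2n^{1-a}m^a,\qquad \mathbb E[V'\wedge x]\le L^2mx^{1-a}.$$
Take $x=(L^4m)^{1/a}$. By Markov's inequality, $V'\le\min(x,L^4n^{1-a}m^a)$ with probability $1-O(L^{-2})$. Take a union bound over powers of two. For other $m$, use monotonicity and $V\le\ell$.

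*Part 3.* We use the exponential moment argument of [7]. Let $U$ be the number in question, with $U=0$ if step $m$ does not occur. Put $\mu=N_dz_m^{d/2}\le n$ and $s=n^{-1/2}$. Expanding over sets of unfound vertices and using (10),
$$\mathbb E(1+s)^U\le(1+sz_m^{d/2})^{N_d}\le e^{s\mu}.$$
Since $\log(1+s)\ge s-s^2$, Markov's inequality gives $\mathbb P(U>\mu+n^{2/3})\le\exp(2-n^{1/6})$. There are $O(n^2)$ pairs $(d,m)$.

*Part 4.* With $h=\lceil d_v/2\rceil$, the failure probability for $v$ is at most $\binom{\lfloor n/L\rfloor}h(d_v/n)^h\le(2e/L)^{L/2}=o(1/n)$. ∎

By (8), there is a constant $\eta>0$ with $\operatorname{vol}\{v:d_v\ge3\}\ge\eta\ell$. Fix any $\delta>0$ so small that
$$(d-1)(2\delta)^{d/2-1}\le\eta/2\qquad\text{for all }d\ge3,$$
and put $m_*=\lfloor(1-\delta)\ell/2\rfloor$.

At the start of blue round $j$, let $\beta_j$ be the blue volume and $b_j\le\beta_j$ the number of free blue half-edges. Let $\xi_j$ be the volume found during that round. Then $\beta_{j+1}\le\beta_j+\xi_j$.

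**Lemma 2 (one blue round).** *There is a constant $K$ such that whp the following hold for all $j\le L$, with $m=m_{t_j}$.*

*(i) If $m\le m_*$, then*
$$\beta_j+\xi_j\le L^K\beta_j\min(\beta_j^{1/a},n/m)^{1-a}.$$

*(ii) Put $u=\min(b_j^{1/a},n/m)$. If $u\ge L^K$, $b_j\le m$ and $m_{t_{j+1}}\le n/L$, then*
$$b_{j+1}\ge b_j(u/L^K)^{1-a}\qquad\text{and}\qquad B_\infty\ge b_j/u.$$

*Proof.* Condition on the history at the start of round $j$. It suffices to bound by $O(L^{-2})$ the probability that the claim fails for $j$ while the conclusions of Lemma 1 hold.

(i) Put $x=\min\big((L^4\beta_j)^{1/a},\,nL^2/m\big)$. Let $X$ be the sum of $d_v\wedge x$ over the vertices found in the round. The partner of each free blue half-edge is uniform among at least $\delta\ell-1$ half-edges. So (7) gives $\mathbb EX\le CL^2\beta_jx^{1-a}$, and with probability $1-O(L^{-2})$,
$$X<L^4\beta_jx^{1-a}.$$
In that case no vertex of degree at least $x$ is found. If $x$ is the first term of the minimum, this is because the display says $X<x$. Otherwise it follows from Lemma 1(1). Thus $\xi_j=X$, which gives (i).

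(ii) Put $x=u/L^{K-1}$. Since $u\le\min(m^{1/a},n/m)\le n^{1/(1+a)}$, we have $L\le x\le n^{1/(1+a)}/L$. The round has at least $b_j/2$ steps and ends by step $2m$. For large $K$, Lemma 1(2) shows that throughout the round the found volume is at most
$$L^Cn(2m/n)^a\le nx^{-a}/L.$$
As long as this bound holds, (8) shows that each step finds a new vertex of degree at least $x$ with conditional probability at least $cx^{-a}$. Each such vertex then turns blue with conditional probability at least $p$ (with $p=1$ in setting $(-)$).

For large $K$ we have $b_jx^{-a}\ge L^{a(K-1)}\ge L^2$. Compare the number found, and then the number turning blue, with binomial variables, and apply Chebyshev's inequality. Outside an event of probability $O(L^{-2})$, at least $cb_jx^{-a}\ge b_j/u$ vertices of degree at least $x$ turn blue. By Lemma 1(4), each still has at least $x/2$ free half-edges when round $j+1$ starts. Hence $b_{j+1}\ge cb_jx^{1-a}\ge b_j(x/L)^{1-a}$. ∎

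**Lemma 3 (the end of the process).** *Whp the following hold.*

*(i) $V(m)\ge(2+c)m$ for every step $m\in[n^{0.9},m_*]$ that occurs.*

*(ii) Suppose step $m_*$ occurs, and let $J$ be the largest $j$ with $m_{t_j}<m_*$. If $\beta_J+\xi_J\le n^{1/3}$, then $B_\infty\le L(\beta_J+\xi_J)$.*

*Proof.* (i) Write $z=z_m\ge\delta$. By Lemma 1(1) and 1(3), the unfound volume is at most $\sum_vd_vz^{d_v/2}+n^{2/3}(nL^2/m)^2$. The last term is $o(m)$. Using $1-\sqrt z\ge m/\ell$,
$$V(m)-2m\ge\sum_vd_v(z-z^{d_v/2})-o(m)\ge\eta\ell z(1-\sqrt z)-o(m)\ge\eta\delta m-o(m).$$

(ii) After step $m_*$ there are $z\ell$ free half-edges, where $\delta\le z\le2\delta$. The same two parts of Lemma 1 and the choice of $\delta$ give
$$\sum_{v\text{ unfound}}d_v(d_v-1)\le\sum_vd_v(d_v-1)z^{d_v/2}+o(n)\le(1-\eta/2)z\ell+o(n).\tag{11}$$

Let $S$ consist of the vertices that are blue before round $J$, together with those found in round $J$ by step $m_*$. Then $\operatorname{vol}(S)\le\beta_J+\xi_J$. Every vertex found so far that is ever blue lies in $S$. So every other eventually blue vertex is joined to $S$ by a path of currently unfound vertices.

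Condition on a history up to step $m_*$ for which (11) holds and $\operatorname{vol}(S)\le n^{1/3}$. Reveal the remaining pairing in a new order. Declare the free half-edges of $S$ *open*, and pair open half-edges one at a time. Whenever a new vertex is found, open its other half-edges. Stop when none is open or after $\lceil\sqrt n\rceil$ pairings, and let $N$ be the number of pairings made.

By (11), each pairing changes the number of open half-edges by at most $-\eta/3$ in conditional expectation. Hence $\mathbb EN\le3\operatorname{vol}(S)/\eta$, and whp $N\le\frac L2\operatorname{vol}(S)<\sqrt n$. In that case no open half-edge remains, so $B_\infty\le|S|+N\le L\operatorname{vol}(S)$. ∎

## 5. Solving the recursions

We now prove that $\log B_\infty/H\to1$ and $R_\infty/n\to1$ in probability in both settings. Use the notation of Section 2 with $(y,y')=(Y_r,Y_b)$. By discarding an event of arbitrarily small probability, we may assume that $Y_r,Y_b$ lie in a fixed compact subset of $(0,\infty)$.

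Put $j_0=\lceil(\log L)^{1/3}\rceil$ and $s_0=t_{j_0}$. Then $\log L=o(a^{-j_0})$, $s_0-j_0\to\infty$, $s_0<T$ and $j_0<k$. By (C), whp
$$m_{s_0}=\sum_{i=1}^{s_0}Z_i^r+\sum_{i=1}^{j_0-1}Z_i^b,\qquad Z^b_{j_0}=b_{j_0}\le\beta_{j_0}\le2\sum_{i=1}^{j_0}Z_i^b.$$
Generation sizes are nondecreasing. Hence whp, with a deterministic bound on the $o(1)$ terms,
$$\log m_{s_0}=(1+o(1))Y_ra^{-s_0},\qquad \log b_{j_0},\ \log\beta_{j_0}=(1+o(1))Y_ba^{-j_0}.\tag{12}$$

The rest of this section is deterministic. We assume (12) and the conclusions of Lemmas 1–3.

### Red's progress and blue's upper bound

Let $t_*$ be the first integer $t$ with $m_t\ge m_*$ or $t\ge(\log L)^2$. We claim that, uniformly in the stated ranges,
$$\begin{aligned}\log m_t&=(1+o(1))Y_ra^{-t}&&(s_0\le t\le T\wedge t_*),\\ \log(n/m_t)&=(1+o(1))Aa^t+O(\log L)&&(T\le t\le t_*),\end{aligned}\tag{13}$$
$$\log(\beta_j+\xi_j)\le(1+o(1))\min(Y_ba^{-j-1},H)\qquad(j\ge j_0,\ t_j<t_*),\tag{14}$$
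$$\beta(t)\le\sqrt{m_t}\qquad(s_0\le t<t_*).\tag{15}$$
We use induction on $t$. The only induction hypothesis is that (15) holds before time $t$, so the error terms do not accumulate through the induction.

*Proof of (13) up to time $t$.* Since $V(m_s)\ge2m_s$, the hypothesis, (9) and Lemma 1(2) give, for $s_0\le s<t$,
$$\log m_{s+1}=\phi(\log m_s)+O(\log L),\qquad\phi(x)=\min\big(x/a,\ L-a(L-x)\big).$$
The map $\phi$ has slope $1/a$ to the left of its corner at $aL/(1+a)$, and slope $a$ to the right. It has the exact orbit
$$x_s=Y_ra^{-s}\quad(s\le T),\qquad x_s=L-Aa^s\quad(s\ge T).$$
The error $e_s=|\log m_s-x_s|$ satisfies $e_{s+1}\le e_s/a+O(\log L)$. With (12), this gives $e_s=o(a^{-s})$, which is $o(L)$ for $s\le T+1$.

Now $x_{T+1}>L/(1+a)$, and both sequences are nondecreasing. So from time $T+1$ on, both lie to the right of the corner, where $e_{s+1}\le ae_s+O(\log L)$. Hence $e_s=o(Aa^s)+O(\log L)$ for $s\ge T$. This proves (13).

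*Proof of (14) for $t_j\le t<t_*$.* Lemma 2(i) contains two bounds:
$$\log(\beta_j+\xi_j)\le a^{-1}\log\beta_j+K\log L,\tag{16}$$
$$\log(\beta_j+\xi_j)\le\log\beta_j+(1-a)\log(n/m_{t_j})+K\log L.\tag{17}$$
Iterating (16) from (12) gives the bound $(1+o(1))Y_ba^{-j-1}$. For $j<k$ this is at most $(1+o(1))H$. From round $k$ on we have $t_j>T$, and we use (17) and (13) instead. This gives the bound
$$(1+o(1))\Big(Y_ba^{-k}+(1-a)A\sum_{i\ge k}a^{t_i}\Big)+O((\log L)^3)=(1+o(1))H.$$

*Proof of (15) at time $t<t_*$.* By (12) and (14), $\log\beta(t)\le C\min(a^{-t/\lambda},L^\gamma)$. By (13), $\log m_t\ge c\min(a^{-t},L)$. Since $\lambda>1$, the ratio of these bounds tends to zero uniformly for $t\ge s_0$. This closes the induction.

If $T+\log L/|\log a|\le t<t_*$, then (13) gives $m_t\ge n/L^C$. For such $t$, Lemma 3(i), (9) and (15) give $m_{t+1}\ge(1+c)m_t$. Hence $t_*=O(\log L)$, and so step $m_*$ occurs. Now (14) and Lemma 3(ii) yield
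$$\log B_\infty\le(1+o(1))H.$$

At most $\ell-2m_*\le\delta\ell+2$ vertices are never found, and all found vertices are coloured. Since $B_\infty=o(n)$ and $\delta$ is arbitrarily small, $R_\infty/n\to1$ in probability.

### Blue's lower bound

Fix $\varepsilon\in(0,1)$ and a positive integer $I$. Put $h_j=\log b_j$, $w_j=\log(n/m_{t_j})$ and $\Delta=K\log L$. Consider $j_0\le j\le k+I$.

By (6), $Aa^{t_{j+1}}\ge c_IL^\gamma$ for some $c_I>0$. By (13), $Aa^{t_*}=O(\log L)$. So $t_{j+1}<t_*$, and (13) gives $m_{t_{j+1}}\le n/L$. By (15), $b_j\le\beta(t_j)\le m_{t_j}$. Therefore Lemma 2(ii) gives
$$h_{j+1}\ge h_j+(1-a)\big[\min(h_j/a,w_j)-\Delta\big]\tag{18}$$
whenever the bracket is nonnegative. We also have
$$w_j-\Delta\ge(1-\varepsilon)\min(g_j/a,Aa^{t_j}).$$
For $t_j>T$ this follows from (13). For $t_j\le T$ it holds because $w_j\ge cL$ while $g_j\le H=o(L)$.

We show by induction that
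$$h_j\ge(1-\varepsilon)g_j+\Delta.$$
This holds at $j_0$ by (12). If it holds at $j$, the bracket in (18) is at least $(1-\varepsilon)\min(g_j/a,Aa^{t_j})>0$. Then (18) and (5) give it at $j+1$.

At $j=k+I$, the second conclusion of Lemma 2(ii) and (6) give
$$\log B_\infty\ge h_j-w_j\ge(1-\varepsilon)g_j-2Aa^{t_j}\ge\big(1-\varepsilon-O(a^{\lambda I})\big)H.$$
Since $\varepsilon$ and $I$ are arbitrary, $\log B_\infty/H\to1$ in probability. There are no ties when $\lambda$ is irrational, so this proves (b) except for the proportional rule.

## 6. Other tie rules

### An arbitrary rule

Run two processes on the same graph from the same sources. Suppose that the first gives every tie to blue, or that the second gives every tie to red. We claim that their red and blue sets satisfy $\mathcal R_t\subseteq\mathcal R'_t$ and $\mathcal B_t\supseteq\mathcal B'_t$, where primes denote the second process.

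Use induction over the times in $\mathbb N\cup\lambda\mathbb N$. Suppose $v$ turns red at time $t$ in the first process. It has a neighbour in $\mathcal R_{t-1}\subseteq\mathcal R'_{t-1}$, so it is coloured by time $t$ in the second. By induction it is not blue there before time $t$. If it turned blue there at time $t$, it would have a neighbour in $\mathcal B'_{t-\lambda}\subseteq\mathcal B_{t-\lambda}$. It would then be a tie in both processes, won by red in the first and by blue in the second. This is excluded. The other inclusion is symmetric.

Every rule therefore lies between "red wins all ties" and "blue wins all ties". Section 5 covers both, so (a) follows.

### The proportional rule

The lower bound follows from (a). For the upper bound we work in setting $(+)$, where (13)–(17) hold for every adapted rule, and improve (17) at common times $t=\lambda j$.

Condition on the history just before such a time. Let $N$ be the number of free half-edges of coloured vertices, and suppose that $N\ge1$ and $m_{t-1}+N\le n/2$. Reveal the partners of these half-edges in a uniformly random order. *Mark* an uncoloured vertex if the first half-edge to reach it is blue.

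A blue half-edge in position $i+1$ is preceded by at least $i/2$ pairings. It is therefore the first to reach $v$ with probability at most $(d_v/n)e^{-id_v/(2\ell)}$. Averaging over $i$ and using (7), the expected marked volume is at most
$$\frac{\beta_j}n\sum_vd_v\min(d_v,4\ell/N)\le CL^2\beta_j(n/N)^{1-a}.$$

Given the graph, $v$ is marked with probability equal to the blue share of its edges to coloured vertices. If none of these edges has multiplicity above two, the blue share of its coloured neighbours is at most twice this. So whp, for all such $j\le L$, the newly blue vertices with this multiplicity property have volume at most $L^4\beta_j(n/N)^{1-a}$.

Now let $k$ be the minimiser for $H^-$, fix $I$, and take $k\le j\le k+I$. By (6) and (13), $m_{t-1}=o(m_t)$ and $m_t=o(n)$. Also $m_t-m_{t-1}\le N\le2m_t$, so the preceding bound applies with $N\asymp m_t$. By (13) and Lemma 1(1), the vertices coloured during $[t-\lambda,t]$ have degree $n^{o(1)}$. Whp no triple edge joins two vertices of degree at most $n^{1/5}$, since the expected number of such triples is $O((n^{2/5}\ell)^2/\ell^3)=o(1)$. Hence
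$$\beta_{j+1}\le L^C\beta_j\,(n/m_{t_j^-})^{1-a}\qquad(k\le j\le k+I).$$
When $\lambda j$ is not an integer, this is already (17).

Repeat the proof of (14), using (16) for $j<k$, the last display for $k\le j\le k+I$, and (17) afterwards. Lemma 3(ii) gives
$$\log B_\infty\le\big(1+o(1)+O(a^{\lambda I})\big)H^-.$$
Since $I$ is arbitrary, the Theorem is proved. ∎

## Appendix: two standard facts

**The limits $Y_r,Y_b$.** We have $\mathbb P(D^*>x)\asymp x^{-a}$ for $x\ge1$. Condition on $Z_k=z$, where $k\ge1$, and let $s\ge1$. Markov's inequality for the offspring numbers truncated at $(zs)^{1/a}$ gives $\mathbb P(Z_{k+1}>(zs)^{1/a})\le C/s$. Considering the largest offspring number gives $\mathbb P(Z_{k+1}<(z/s)^{1/a})\le e^{-cs}$.

Thus $X_k=a\log Z_{k+1}-\log Z_k$ satisfies $\mathbb E[\,|X_k|\mid Z_1,\dots,Z_k]\le C$. It follows that the limit
$$Y=a^k\log Z_k+\sum_{i\ge k}a^iX_i$$
exists and is finite almost surely. Markov's inequality also gives $\mathbb P(Y=0\mid Z_k)\le C/\log Z_k$. Since $D^*\ge1$ and $\mathbb P(D^*>1)>0$, we have $Z_k\to\infty$. Hence $Y>0$ almost surely.

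**The coupling (C).** Splitting the sum at $M=n^{1/8}$ gives
$$\mathbb E\sum_d d\,\big|N_d/n-\mathbb P(D=d)\big|\le C\big(M^2n^{-1/2}+M^{-a}\big)=O(n^{-a/8}).$$
Also, whp $\max_vd_v\le Ln^{1/(1+a)}$. So for some $\kappa>0$, whp all degrees are at most $n^{1-3\kappa}$, and the empirical versions of the laws of $D$ and $D^*$ are within $n^{-3\kappa}$ of the true laws in total variation.

Couple the source degrees to two independent copies of $D$, and explore breadth-first from both sources for $n^\kappa$ steps. The vertices seen own $O(n^{1-2\kappa})$ half-edges. So each step can be coupled, with failure probability $O(n^{-2\kappa})$, to the discovery of a new vertex whose number of children is an independent copy of $D^*$. Whp no step fails. The first $\sqrt{\log L}+1$ generations of $Z^r$ and $Z^b$ contain $\exp\{O_{\mathbb P}(a^{-\sqrt{\log L}})\}$ individuals, which whp is fewer than $n^\kappa$. This proves (C).
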